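# Exact upper-tail asymptotics for renormalized self-intersection local times of stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass, Chen and Rosen found the logarithmic asymptotics of the upper tail of the renormalized self-intersection local time of a symmetric stable process of index $\beta\in(2d/3,d]$. We prove asymptotics up to a factor $1+o(1)$ for the same class of processes. For isotropic processes we identify the power correction and the constant. In every case the exponential moment at the critical parameter is infinite.

## 1. Results

Let $X$ be a symmetric $\beta$-stable process in $\mathbb R^d$, with density $p_t$ and
$$Ee^{ik\cdot X_t}=e^{-t\psi(k)},\qquad c|k|^\beta\le\psi(k)\le C|k|^\beta .$$
We assume $2d/3<\beta\le d$. Thus $d\le2$ and $\nu:=d/\beta\in[1,3/2)$. With Gaussian mollifiers $f_\varepsilon$, the renormalized self-intersection local time is
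$$\gamma_t=\lim_{\varepsilon\to0}\int_0^t\!\int_0^s\big(f_\varepsilon(X_s-X_{s'})-Ef_\varepsilon(X_s-X_{s'})\big)\,ds'\,ds .$$

### Previous results

Bass, Chen and Rosen [2, Theorem 1] proved
$$\log P(\gamma_1\ge h)=-(a_\psi+o(1))\,h^{\beta/d}.\tag{1.1}$$
For planar Brownian motion this is due to Bass and Chen [1], following Le Gall's proof that a critical exponential parameter exists. The monograph [4] develops this theory.

Later work includes Matsuda's results on Brownian bridges and the white-noise density of states [10], and Park's description of Brownian occupation measures with large intersections [12]. These large deviation results are also logarithmic. To my knowledge (1.1) is the best known tail estimate, even for planar Brownian motion. It leaves a factor $\exp(o(h^{\beta/d}))$ undetermined and does not decide integrability at the critical parameter.

### New results

Let $H$ be the Fourier multiplier $\psi$, and let $\mathcal E(f)=\langle f,Hf\rangle$ on the form domain $\mathcal F=H^{\beta/2}$. Define $v>0$ by
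$$\sqrt v=\inf_{f\ne0}\frac{\mathcal E(f)+\|f\|_2^2}{\|f\|_4^2}.\tag{1.2}$$
A *ground state* is a minimizer $Q\ge0$ with $\|Q\|_4^4=v$. It solves $HQ+Q=Q^3$. Put
$$m=(1-\tfrac\nu2)v,\qquad r=\frac{\sqrt v}m,\qquad I=\frac\nu{2-\nu},\qquad a=I\,(2/r^2)^{1/\nu},$$
$$n_\psi=\sup_Q\dim\ker(H+1-3Q^2).$$
Note that $r\sqrt v=I+1$.

Call $\psi$ *isotropic* if it equals $|k|^\beta$ after a linear change of variables. This covers all cases with $d=1$ or $\beta=2$. For isotropic $\psi$ the ground state is unique up to translation and $n_\psi=d$; see [5, 6] for $\beta<2$ and [8, 13] for $\beta=2$.

Set $\iota=0$ if $\beta<d$, and $\iota=a\,p_1(0)$ if $\beta=d$.

**Theorem.** For every $\psi$ as above there are $C_0\in(0,\infty)$, a rational $\theta\in[\frac{d-1}2,\frac{n_\psi-1}2]$ and an integer $\kappa\ge0$ such that, as $h\to\infty$,
$$P(\gamma_1\ge h)\sim C_0\,\nu^{-\kappa}\Big(\frac aI\,h^{\beta/d}\Big)^{\theta-\iota}(\log h)^\kappa\,e^{-ah^{\beta/d}}.\tag{1.3}$$
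If $n_\psi=d$, then $\theta=(d-1)/2$ and $\kappa=0$. If $\psi$ is isotropic, $C_0$ is given by the determinant formula (7.4).

In particular $a=a_\psi$.

**Corollary.** For every $\psi$, $E\exp\{a(\gamma_1^+)^{\beta/d}\}=\infty$. If $\beta=d$, then $Ee^{s\gamma_1}\sim C(a-s)^{\iota-(d+1)/2}$ as $s\uparrow a$.

For standard planar Brownian motion $a\approx5.85043$ [1], and we get
$$P(\gamma_1\ge h)\sim C\,h^{1/2-a/(2\pi)}e^{-ah},\qquad \tfrac12-\tfrac a{2\pi}\approx-0.431 .$$

For non-isotropic $\psi$, I do not determine whether $n_\psi=d$. The lower tail is not considered.

### Method

Precise Laplace approximations are known for smooth functionals of Markov processes on compact spaces, through work of Kusuoka–Tamura, Bolthausen–Deuschel–Tamura and Kusuoka–Liang (see [7]). We borrow the idea of tilting and reducing to finite dimensions. We also use Gaussian (Hubbard–Stratonovich) linearization and Nagaev's spectral method. The shape of the answer parallels formal instanton calculations for the density of states [3].

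Here the functional is renormalized, the state space is not compact, and we need a tail probability. The main new tools are a moment bound at the central limit scale (Proposition 5) and an estimate that retains the local factor $t^{-1/2}$ (Lemma 6).

We use two estimates from [2, (3.21) and (4.12)]. First,
$$E\exp(c|\gamma_1|^{1/\nu})<\infty\quad\text{for some }c>0.\tag{1.4}$$
Second, for every $\delta>0$,
$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac1t\log P\Big(\Big|\gamma_t-\int_0^t\!\!\int_0^sf_\varepsilon(X_s-X_{s'})\,ds'ds\Big|>\delta t^2\Big)=-\infty .\tag{1.5}$$

## 2. Localization near the ground states

Put $\mathsf c(t)=p_1(0)\,t\log t$ if $\nu=1$, and $\mathsf c(t)=-p_1(0)t^{2-\nu}/((\nu-1)(2-\nu))$ otherwise. Define
$$S_t=2\gamma_t+2\mathsf c(t),\qquad \Omega_t=\{S_t\ge r^2t^2\}.$$
We shall prove
$$P(\Omega_t)\sim C_0\,t^\theta(\log t)^\kappa e^{-It}.\tag{2.1}$$
By scaling, $P(\Omega_t)=P(\gamma_1\ge h)$ with $h=\frac12r^2t^\nu-t^{\nu-2}\mathsf c(t)$. Then $It=ah^{1/\nu}+\iota\log t+o(1)$, so (2.1) implies (1.3).

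Dominated convergence gives
$$\int_0^\infty[(t-s)_+-t(1-s)_+]\langle f_\varepsilon,p_s\rangle\,ds\to\mathsf c(t)-t\mathsf c(1).$$
Hence there are constants $c_\varepsilon$, independent of $t$, such that
$$S_t=\lim_{\varepsilon\to0}\Big(\iint_{[0,t]^2}f_\varepsilon(X_s-X_{s'})\,ds\,ds'-c_\varepsilon t\Big).\tag{2.2}$$

Write $L(J)=\int_J\delta_{X_s}ds$, $L=L([0,t])$ and $\mu=L/t$. Let $\mathsf d$ be the bounded Lipschitz metric on probability measures. For real $W$ in $\mathcal B=L^2\cap L^\infty$ put
$$\lambda(W)=\sup_{\|f\|_2=1}\{\langle W,f^2\rangle-\mathcal E(f)\}.$$

We recall the standard variational facts. Let $f_n$ be a minimizing sequence for (1.2) with $\|f_n\|_4=1$. The exponent $4$ is subcritical, so by Lions's lemma a translated subsequence has a weak limit $f\ne0$. With $x=\|f\|_4^4$, the Brezis–Lieb lemma gives $1\ge\sqrt x+\sqrt{1-x}$. Hence $x=1$ and the convergence is strong in $\mathcal F$. Thus ground states exist and form a compact set modulo translations.

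Stationarity under dilations gives $\mathcal E(Q)=\nu v/2$ and $\|Q\|_2^2=m$. The resolvent density $G_\lambda=\int_0^\infty e^{-\lambda s}p_s\,ds$ is positive and belongs to $L^1\cap L^3$, because $\|p_s\|_3=Cs^{-2\nu/3}$. Bootstrapping $Q=G_1*Q^3$ shows that $Q$ is positive and lies in every Sobolev space $H^s$.

Let $\mathcal M$ be the set of probability densities $Q^2/m$. Each has $L^2$ norm $r$.

**Lemma 1.** If $\|W\|_2^2=v$, then $\lambda(W)\le1$. If $\|W_n\|_2^2=v$ and $\lambda(W_n)\to1$, then the $L^2$ distance from $W_n/m$ to $\mathcal M$ tends to zero.

*Proof.* For $\|f\|_2=1$ we have $\langle W,f^2\rangle\le\sqrt v\|f\|_4^2\le\mathcal E(f)+1$. For nearly optimal $f_n\ge0$, both inequalities are asymptotically equalities. The second gives $f_n\to Q/\sqrt m$ along a translated subsequence. The first then gives $W_n\to Q^2$. ∎

**Lemma 2.** For each $\delta>0$ there is $c>0$ such that, for large $t$,
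$$P\big(S_t\ge(r^2+\delta)t^2\big)+P\big(\Omega_t,\ \mathsf d(\mu,\mathcal M)\ge\delta\big)\le e^{-(I+c)t}.$$

*Proof.* Fix a small $\varepsilon>0$. By (1.5) there is a mollifier $f$ such that $|S_t/t^2-\langle f*\mu,\mu\rangle|\le\varepsilon$ outside an event of probability at most $e^{-(I+1)t}$.

Average $\mu$ over the cubes of a grid to get a density $\bar\mu$. Take the mesh below $\varepsilon$, and so small that $\langle f*\mu,\mu\rangle$ changes by at most $\varepsilon$. Set $g=\varepsilon\lfloor\bar\mu/\varepsilon\rfloor$. Then $\|\bar\mu-g\|_2^2\le\varepsilon$, and outside the exceptional event
$$\|g\|_2^2\ge\|\bar\mu\|_2^2-2\varepsilon\ge S_t/t^2-4\varepsilon .$$

Put $W_g=\sqrt v\,g/\|g\|_2$. We claim that for $x>0$ and $0\le\Lambda\le1$,
$$P\big(\|g\|_2\ge x,\ \lambda(W_g)\le\Lambda\big)\le t^Ce^{-t(x\sqrt v-\Lambda)}.\tag{2.3}$$
The function $W_g$ lives on a bounded number of cubes, and there are finitely many possible lists $(c_1,\dots,c_n)$ of its values on them. Given a list and times $s_1<\dots<s_n<s_{n+1}=t$, let $W_j=\sum_{i\le j}c_i1_{\square_i}$, where $\square_i$ is the cube containing $X_{s_i}$. Let
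$$F=\prod_{j\le n}1_{\{\lambda(W_j)\le\Lambda\}}\exp\int_{s_j}^{s_{j+1}}W_j(X_s)\,ds .$$
Uniformly over $y$ and over $W\ge0$ in bounded subsets of $\mathcal B$,
$$E_ye^{\int_0^sW(X_{s'})ds'}=1+\int_0^s\big(e^{-s'(H-W)}W\big)(y)\,ds'\le C(1+s)e^{\lambda(W)s}.$$
The Markov property therefore gives $EF\le(Ct)^ne^{\Lambda t}$.

On the event in (2.3), the path spends time of order $t$ in each cube of the support of $g$. In each such cube, choose a time from the first unit of time spent there. After ordering, these choices form a set of measure one. On this set, for the appropriate list, $F\ge e^{\langle W_g,L\rangle-C}\ge e^{tx\sqrt v-C}$. Summing over lists and integrating over times proves (2.3).

Apply (2.3) with $(x,\Lambda)=(r+\delta',1)$ and with $(x,\Lambda)=(\sqrt{r^2-4\varepsilon},\,1-\delta')$, where $\varepsilon\ll\delta'\ll\delta$. Both rates exceed $I$. On the rest of $\Omega_t$ we have $S_t/t^2\le(r+\delta')^2+4\varepsilon$, and Lemma 1 shows that $\bar\mu$ is $L^2$-close to some $\rho\in\mathcal M$. It is also $L^1$-close, since $\|\bar\mu-\rho\|_1=2\int(\rho-\bar\mu)_+$ and $\mathcal M$ is tight modulo translations. ∎

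## 3. The tilted process

Fix a ground state $Q$ and put $V=Q^2$. The operator $V-H$ has essential spectrum $(-\infty,0]$ and simple top eigenvalue $1$. Take a small ball $\mathcal U\subset\mathcal B$ about $V$. For $W\in\mathcal U$, the eigenvalue $\lambda=\lambda(W)\ge3/4$ is simple, with a uniform spectral gap. Let $\phi=\phi_W>0$ be its normalized eigenfunction, and put $\rho=\rho_W=\phi^2$.

**Constants in Sections 3–5 are uniform in $W\in\mathcal U$.**

By perturbation theory and the identity $\phi=G_\lambda*(W\phi)$, both $\lambda$ and $\phi\in L^1\cap C_0\cap\mathcal F$ are real analytic in $W$. Fix an open ball $B$ with $\rho_V(B)>3/4$. Shrinking $\mathcal U$, we may assume $\phi\ge c$ on $B$, and $|W|\le1/2$ outside a fixed ball.

Let $T_s=e^{-s(H-W+\lambda)}$ and $K_s=T_s-\phi\otimes\phi$. With the integrable function $\omega(s)=Ce^{-cs}(1+s^{-2\nu/3})$, we have
$$\sup_x\|K_s(x,\cdot)\|_q\le\omega(s)\quad(1\le q\le3),\qquad \sup_{x,y}|K_s(x,y)|\le\omega(s)\quad(s\ge1).\tag{3.1}$$
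For $s\le2$ this follows from $T_s(x,y)\le Cp_s(x-y)$. For $s\ge2$, the $L^2$ and supremum bounds follow from $K_s=T_{1/2}K_{s-1}T_{1/2}$ and the gap. The $L^1$ bound follows from Duhamel's formula for $\partial_sK_s=-(H+\lambda)K_s+WK_s$, since multiplication by $W$ maps $L^2$ to $L^1$.

Let $\Sigma_s$ be the positive semidefinite operator with kernel $\phi(x)K_s(x,y)\phi(y)$. Define
$$\Sigma=2\int_0^\infty\Sigma_s\,ds,\qquad \sigma^2=\langle\rho,\Sigma\rho\rangle,\qquad \Gamma=\Sigma-\sigma^{-2}\,\Sigma\rho\otimes\Sigma\rho .$$
Here $\sigma>0$ because $\rho$ is not constant. By (3.1), $\|\Sigma_s\|_{HS}\le C\omega(s)$, and $\operatorname{tr}\Sigma_s\le\omega(s)$ for $s\ge1$. Also $\Sigma$ is Hilbert–Schmidt and maps $L^2$ boundedly to $\mathcal B$. First-order perturbation theory shows that $\Sigma$ is the derivative of $W\mapsto\rho_W$.

Let $\mathbf P$ be the stationary reversible Markov law with marginal $\rho$ and transition density $T_s(x,y)\phi(y)/\phi(x)$. For functionals $F\ge0$ of the path on $[0,t]$,
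$$\int E_x\big[e^{\langle W,L\rangle-\lambda t}F\big]dx=\mathbf E[wF],\qquad w=\frac1{\phi(X_0)\phi(X_t)}.\tag{3.2}$$
If $F$ is translation invariant, then $\int\phi(x)\phi(x+y)dx\le1$ gives
$$\mathbf EF\le e^{Ct}EF.\tag{3.3}$$
Put $Y(J)=L(J)-|J|\rho$ and $Y=Y([0,t])$. For $g\in\mathcal B$ with $\|g\|_\infty$ small,
$$\mathbf Ee^{\langle g,Y(J)\rangle}\le e^{|J|(\lambda(W+g)-\lambda(W)-\langle g,\rho\rangle)}\le e^{C|J|\|g\|_\infty^2}.\tag{3.4}$$

The next lemma controls the unbounded weight $w$.

**Lemma 3.** $\sup_t\mathbf E[w^{13/12};\ \mu(B)\ge1/3]\le C$.

*Proof.* Integrate $\phi=G_\lambda*(W\phi)$ against the subadditive function $l_n(x)=|x|^{1/2}\wedge n$. Since $\beta>1/2$, $\lambda\ge3/4$ and $|W|\le1/2$ far out, we get $\int l_n\phi\le C+\frac23\int l_n\phi$. Hence $\int|x|^{1/2}\phi\le C$. Since $d\le2$, Hölder's inequality gives
$$\mathbf E\,\phi(X_0)^{-7/6}=\int\phi^{5/6}\le C.$$
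For $x\in B$, (3.1) gives $\mathbf E[\phi(X_0)^{-1}\mid X_s=x]=T_s1(x)/\phi(x)\le C$. So on $\{X_s\in B\}$, by Cauchy–Schwarz,
$$\mathbf E[\phi(X_0)^{-13/12}\mid X_s]\le C\,\mathbf E[\phi(X_0)^{-7/6}\mid X_s]^{1/2}.$$
The same holds with $X_t$ in place of $X_0$. The endpoints are independent given $X_s$, so $\mathbf E[w^{13/12}1_B(X_s)]\le C$. Now average over $s\in[0,t]$. ∎

We also need the Fourier semigroups. For real $g\in\mathcal B$ let
$$T^g_s=\exp\{-s(H-W+\lambda-ig+i\langle g,\rho\rangle)\}.$$
For small $\|g\|_\infty$, perturbation of the simple eigenvalue gives, in operator norm,
$$T_s^g=e^{s\ell(g)}\big(\phi\otimes\phi+O(\|g\|_\infty)\big)+O(e^{-cs}),\qquad \ell(g)=-\tfrac12\langle g,\Sigma g\rangle+O(\|g\|_\infty^3).\tag{3.5}$$
Moreover,
$$T_1^{\vartheta\rho}\text{ has spectral radius less than }1\text{ for every real }\vartheta\ne0.\tag{3.6}$$
Indeed, this is an analytic contraction semigroup. Since $W$ and $\rho$ are relatively compact perturbations of $H$, any spectrum of its generator on the imaginary axis consists of eigenvalues. Taking real parts shows that such an eigenfunction is a multiple of $\phi$. This would force $\rho$ to be constant.

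## 4. The renormalized quadratic form

Choose an orthonormal basis $(e_i)$ of $L^2$ consisting of bounded continuous functions, such that $e_1,\dots,e_d$ span the derivatives $\partial_i\rho_V$. Let $\Pi_N$ be the projection onto the first $N$ elements; it also acts on finite measures. Write $\Pi_N^\perp=1-\Pi_N$, and define
$$Z=\langle\rho,Y\rangle,\qquad \xi_N=\frac{\Pi_NY}{\sqrt t},\qquad R_N=\frac{S_t-2t\langle\rho,L\rangle+t^2\|\rho\|_2^2}{t}-|\xi_N|^2 .$$
Thus $R_N$ is the renormalized version of $\|\Pi_N^\perp Y\|_2^2/t$.

Partition $[0,t]$ into unit intervals $J_i$, except that the last has length in $[1,2)$. Let $S_{ii}$ be the functional (2.2) for $J_i$. For $i\ne j$ let $S_{ij}=\lim_\varepsilon\iint_{J_i\times J_j}f_\varepsilon(X_s-X_{s'})\,ds\,ds'$. By (2.2) and inclusion–exclusion, these limits exist and $S_t=\sum_{i,j}S_{ij}$.

Define $q_{ij}$ by expanding $\langle Y(J_i),\Pi_N^\perp Y(J_j)\rangle$ bilinearly and replacing $\langle L(J_i),L(J_j)\rangle$ by $S_{ij}$. Then $|q_{ij}-S_{ij}|\le C_N$ and $tR_N=\sum q_{ij}$. For a set $\mathcal D$ of index pairs put $R_N(\mathcal D)=t^{-1}\sum_{\mathcal D}q_{ij}$. Call a pair *far* if $|i-j|\ge2$, and *near* otherwise. Finally, set
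$$\eta_N(W)=\int_0^\infty\|\Pi_N^\perp\Sigma_s\Pi_N^\perp\|_{HS}\,ds+\int_1^\infty\operatorname{tr}(\Pi_N^\perp\Sigma_s\Pi_N^\perp)\,ds .$$
By dominated convergence, $\eta_N$ is continuous in $W$, and $\eta_N(W)\to0$ as $N\to\infty$.

**Lemma 4.** Let $f$ be a probability density and $\pi$ a partial matching of $\{1,\dots,l\}$. Let $A_1,\dots,A_{l-1}$ be nonnegative symmetric kernels with $\sup_x\|A_i(x,\cdot)\|_q\le\omega_i$ for $1\le q\le3$. Suppose also that $A_i\le\omega_i$ whenever $\{i,i+1\}\in\pi$. Then
$$\int\phi(x_1)\prod_{i<l}A_i(x_i,x_{i+1})\prod_{\{i,j\}\in\pi}f(x_i-x_j)\,dx\le\|\phi\|_1\prod_{i<l}\omega_i .$$

*Proof.* Fix the differences $x_i-x_j$ for matched pairs, and identify matched vertices in the path $1,\dots,l$. Delete the loops, bounding each by its $\omega_i$.

In the remaining connected multigraph, any $n\ge2$ vertices span at most $2n-1\le3(n-1)$ edges. By the theorem of Nash-Williams [11], this condition implies that three forests cover the edges. Extend them to spanning trees $\mathcal T$, and let $n_e\in\{1,2,3\}$ count the trees containing $e$. Then
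$$\prod_eA_e=\prod_{\mathcal T}\Big(\prod_{e\in\mathcal T}A_e^{3/n_e}\Big)^{1/3}.$$
Apply Hölder's inequality, and integrate each tree from its leaves towards $x_1$. Finally integrate the fixed differences against $f$. ∎

**Proposition 5.** Let $n\le t$ be even, and take norms in $L^n(\mathbf P)$.

(a) If all pairs in $\mathcal D$ are far, then $\|R_N(\mathcal D)\|_n\le16e\,\eta_N(W)\,n+C_N\,n(n/t)^{1/3}$.

(b) If all pairs in $\mathcal D$ are near, then $\|R_N(\mathcal D)\|_n\le C_N\,n^{2\nu/3}$.

*Proof of (a).* Write $f_\varepsilon=h_\varepsilon*h_\varepsilon$ with $h_\varepsilon$ Gaussian, and let $\mathsf J$ denote convolution with $h_\varepsilon$. Put
$$\mathsf b(x)=\Pi_N^\perp\mathsf J(\delta_x-\rho),\qquad \chi(x,y)=\langle\mathsf b(x),\mathsf b(y)\rangle .$$
Then $\int\mathsf b\,\rho=0$, and $|\chi(x,y)|\le f_\varepsilon(x-y)+C_N$ uniformly in $\varepsilon$. The variable
$$U_\varepsilon=\sum_{\mathcal D}\iint_{J_i\times J_j}\chi(X_s,X_{s'})\,ds\,ds'$$
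tends to $tR_N(\mathcal D)$ in probability.

Expand $\mathbf EU_\varepsilon^n$, and order the $2n$ times in one of $(2n)!$ ways. The joint density of the positions is $\phi(x_1)\prod_iT_{g_i}(x_i,x_{i+1})\phi(x_{2n})$, where the $g_i$ are the time gaps. Substitute $T_g=\phi\otimes\phi+K_g$. This gives at most $4^n$ terms. In each term the points split into consecutive *clusters*, and each cluster has a signed density $\phi K\cdots K\phi$.

To each cluster attach a tensor $\Psi$ as follows. Take the product of the factors $\chi$ internal to the cluster, times the tensor product of $\mathsf b(x_i)$ over its remaining points, and integrate against its signed density. The term is a full contraction of these tensors, in which each index belongs to two different tensors. By repeated Cauchy–Schwarz, its absolute value is at most $\prod\|\Psi\|$. There are three cases.

* A one-point cluster has $\Psi=0$.
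* For a two-point cluster with gap $g$, the kernel $\Sigma_g$ has zero marginals. So $\Psi$ is either $\Pi_N^\perp\mathsf J\Sigma_g\mathsf J\Pi_N^\perp$ or its trace. The trace occurs only when the two points are paired, and then $g\ge1$. Hence $\|\Psi\|$ is bounded by a function of $g$ whose integral is $\eta_N(W)+o(1)$ as $\varepsilon\to0$.
* For a cluster with $l\ge3$ points, $\|\Psi\|\le C_N^l\prod\omega(g_i)$. To see this, write $\|\Psi\|^2$ as an integral over two copies of the cluster, joined into one chain by the kernel $\phi\otimes\phi$. Bound the last factor $\phi$ by a constant and each of the $l$ factors $|\chi|$ by $f_\varepsilon+C_N$. Expand and apply Lemma 4. Its hypotheses follow from (3.1), since paired times differ by at least $1$.

Suppose there are $p$ two-point clusters and $q$ larger ones, so that $q\le\frac23(n-p)$. Integrate the internal gaps over $(0,\infty)$, and the ordered starting times of the clusters over $[0,t]$. The latter integral is $t^{p+q}/(p+q)!\le e^n(t/n)^{p+q}$. Therefore
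$$\limsup_{\varepsilon\to0}\mathbf EU_\varepsilon^n\le(2n)!\,(4e)^n\max_{p\le n}\Big(\frac{\eta_Nt}n\Big)^p\Big(C_N\Big(\frac tn\Big)^{2/3}\Big)^{n-p}.$$
Fatou's lemma gives (a).

*Proof of (b).* Let $A_p=t^{-1}\sum_{|i-j|\le1}|S_{ij}|^p$. Each $S_{ij}$ here is a combination of at most three functionals (2.2) on intervals of length at most $3$. So (1.4), stationarity and (3.3) on such an interval give $\|A_2\|_n\le Cn^{2\nu}$.

Under $P$ the summands have finite range of dependence. Since $1/\nu>1/2$, the variables $|S_{ij}|^{1/2}$ have all exponential moments. Thus (3.3) gives $\mathbf Ee^{tA_{1/2}}\le e^{Ct}$, and so $\|A_{1/2}\|_n\le C$ for $n\le t$. Now use $A_1\le A_{1/2}^{2/3}A_2^{1/3}$ and Hölder's inequality. ∎

Group the intervals $J_i$ into three consecutive *blocks* of lengths $t/3+O(1)$. This splits $R_N$ into nine pieces, each depending on at most two blocks.

Let $b_N(W)=\mathbf E(q_{11}+2q_{12})$. It is continuous in $W$, because the density in (3.3) is bounded and continuous in $W$. By the spectral gap, the near part of each of the three diagonal pieces is $b_N/3+O_N(t^{-1/2})$ in $L^2$. The near parts of the other pieces are $O_N(1/t)$ in $L^2$.

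Computing the covariances of the variables $\langle e_l,Y(J_i)\rangle$ gives
$$b_N+\operatorname{tr}(\Pi_N\Sigma)\xrightarrow[N\to\infty]{}b:=\mathbf E(S_2-S_1)-3\|\rho\|_2^2+2\int_1^\infty\min(s-1,1)\operatorname{tr}\Sigma_s\,ds.\tag{4.1}$$

## 5. Local estimates

Put $w_*=w1_{\{\mu(B)\ge3/4\}}$. For an event $F$ define
$$\mathsf m_t(F)=\sqrt t\,\sup_y\mathbf E[1+w_*;\ F,\ |Z-y|\le1].$$
This set function is subadditive.

**Lemma 6.** If $F$ depends only on the path outside the interior of one block, then $\mathsf m_t(F)\le C\,\mathbf P(F)^{1/26}$ for large $t$.

*Proof.* Let $J$ be that block, and let $\mathcal G$ be generated by the path outside its interior. Put $\varphi_\vartheta=\mathbf E[e^{i\vartheta\langle\rho,Y(J)\rangle}\mid\mathcal G]$. For $|\vartheta|\le\vartheta_0$ small, the Markov property and (3.5) give
$$\mathbf E|\varphi_\vartheta|=\iint\phi(x)\,|T^{\vartheta\rho}_{|J|}(x,y)|\,\phi(y)\,dx\,dy\le C\|\phi\|_1^2\,\|T^{\vartheta\rho}_{|J|-2}\|_{2\to2}\le Ce^{-ct\vartheta^2}.$$
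Since $|\varphi_\vartheta|\le1$, Minkowski's inequality shows that $D_t=\sqrt t\int_{-\vartheta_0}^{\vartheta_0}|\varphi_\vartheta|\,d\vartheta$ is bounded in $L^{26}$. Esseen's concentration inequality gives
$$\sqrt t\,\mathbf P(|Z-y|\le1\mid\mathcal G)\le CD_t .$$

Let $w'$ be $w$ times the indicator that, outside $J$, the path spends time at least $t/3$ in $B$. Then $w'$ is $\mathcal G$-measurable, and $w_*\le w'\le w1_{\{\mu(B)\ge1/3\}}$ for large $t$. Hence
$$\mathsf m_t(F)\le C\,\mathbf E[(1+w')D_t1_F].$$
Apply Hölder's inequality with exponents $13/12$, $26$, $26$, and then Lemma 3. ∎

**Lemma 7.** Let $W=W_t$ depend on $t$ and converge in $\mathcal U$ to $W_\infty$.

(a) $\mathsf m_t(|\xi_N|\ge x)\le C_Ne^{-c_Nx}$ for $x\ge0$.

(b) If $\eta_N(W)\le10^{-6}/m$, then $\mathsf m_t(|R_N|\ge x)\le C_Ne^{-3mx}$ for $0\le x\le\delta_Nt$, where $\delta_N>0$.

(c) For $x>0$, $\lim_{N\to\infty}\limsup_{t\to\infty}\mathsf m_t(|R_N-b_N(W_\infty)|>x)=0$.

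(d) For $x>0$, $\mathsf m_t(\mathsf d(\mu,\rho_{W_\infty})>x)\to0$.

*Proof.* Split $\xi_N$ and $\mu$ into their three block contributions, and $R_N$ into its nine pieces. Each contribution misses a block. By Lemma 6 it suffices to estimate ordinary probabilities for each one.

Part (a) follows from (3.4). So does (d), since (3.4) implies that the normalized occupation measure of each block tends weakly to $\rho_{W_\infty}$ in probability. Part (c) follows from Proposition 5(a) with $n=2$ and the $L^2$ estimates for the near parts.

For (b), apply Proposition 5 to one piece, with $n$ the least even integer exceeding $702mx$. Since $2\nu/3<1$, the $L^n$ norm of the piece is at most $x/e$ when $C_N\le x\le\delta_Nt$. So the piece exceeds $x$ in absolute value with probability at most $C_Ne^{-702mx}$. Now use $702=3\cdot9\cdot26$. ∎

## 6. Reduction to a finite-dimensional integral

Fix $N>\dim\ker(H+1-3Q^2)$ large, with $\eta_N(V)<10^{-6}/m$. Write $\Pi=\Pi_N$, identify its range with $\mathbb R^N$, and put $u_0=\Pi\rho_V$. For $u$ near $u_0$ we solve, for $(W,M)\in\mathcal B\times\mathbb R$,
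$$W=M\zeta,\qquad \zeta:=u+\Pi^\perp\rho_W,\qquad \|\rho_W\|_2^2=r^2.\tag{6.1}$$
At $u_0$, a solution is $(V,m)$. The derivative of the equations in $(W,M)$ there is
$$(g,s)\mapsto\big(g-m\Pi^\perp\Sigma g-s\rho,\ 2\langle\rho,\Sigma g\rangle\big).$$
For large $N$ this is invertible on $L^2\times\mathbb R$, because $\|\Pi^\perp\Sigma\|_{2\to2}\to0$ and $\sigma>0$. It is then invertible on $\mathcal B\times\mathbb R$, because $\Pi^\perp\Sigma$ maps $L^2$ to $\mathcal B$.

The implicit function theorem gives a locally unique real analytic solution $(W(u),M(u))$. We restrict $u$ so that $m/2\le M\le2m$ and $\eta_N(W)<10^{-6}/m$. From now on $\mathbf P,\rho,Z,R_N$ refer to $W(u)$. Put
$$\Delta=\frac{S_t-r^2t^2}{2t}=Z+\frac{|\xi_N|^2+R_N}2,\qquad \Phi(u)=\frac M2\big(r^2+\|\zeta\|_2^2\big)-\lambda(W).$$
Expanding the definitions gives
$$|\Pi\mu-u|^2+R_N/t=S_t/t^2-2\langle\zeta,\mu\rangle+\|\zeta\|_2^2 .$$
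With (3.2), this yields the exact identity
$$\int E_x\big[F\,e^{-tM|\Pi\mu-u|^2/2}\big]dx=e^{-t\Phi(u)}\,\mathbf E\big[wF\,e^{-M\Delta+MR_N/2}\big].\tag{6.2}$$

Choose $\delta>0$, an open $\mathsf d$-ball $\mathcal N$ about $\rho_V$, and a neighbourhood of $u_0$, so small that for $u$ in this neighbourhood:

* $\rho_{W(u)}\in\mathcal N$;
* $\mu\in\mathcal N$ implies $\mu(B)\ge3/4$;
* $\mu\in\mathcal N$ and $0\le\Delta\le\delta t$ imply $|R_N|\le\delta_Nt$.

The last condition can be met because $R_N/t=2\Delta/t-2\langle\rho,\mu-\rho\rangle-|\Pi(\mu-\rho)|^2$.

Let $(\mathcal Y_i)$ be centred Gaussian variables with covariance $\langle e_i,\Gamma e_j\rangle$. Set
$$b'=b-\frac{\|\Sigma\rho\|_2^2}{\sigma^2},\qquad R_\infty=\sum_{i>N}(\mathcal Y_i^2-E\mathcal Y_i^2)+b'-\operatorname{tr}(\Pi\Gamma).$$
The series converges in $L^2$ because $\Gamma$ is Hilbert–Schmidt.

**Proposition 8.** Let $\Theta\ge0$ be a bounded continuous function on probability measures that vanishes outside $\mathcal N$. Locally uniformly in $u$,
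$$\sqrt t\,\mathbf E\big[w\,\Theta(\mu)e^{-M\Delta+MR_N/2};\ 0\le\Delta\le\delta t\big]\to A(u)\,\Theta(\rho_{W(u)}),$$
where
$$A(u)=\frac{\|\phi\|_1^2}{M\sigma\sqrt{2\pi}}\,Ee^{MR_\infty/2}$$
is finite, positive and continuous.

*Proof.* It suffices to prove convergence along every $u_t\to u$. This gives both local uniformity and continuity of the limit. Limiting quantities below are evaluated at $u$.

*Step 1: a local central limit theorem.* Fix $N'>N$ and $\Lambda<\infty$, and let $\alpha=\min(1/\phi,\Lambda)$. Let $e$ lie in the range of $\Pi_{N'}$, and let $f$ be continuous and integrable with compactly supported Fourier transform. Fourier inversion gives
$$\sqrt t\,\mathbf E\big[\alpha(X_0)\alpha(X_t)f(Z)e^{i\langle e,\xi_{N'}\rangle}\big]=\frac{\sqrt t}{2\pi}\int\hat f(\vartheta)\,\big\langle\alpha\phi,T_t^{\vartheta\rho+e/\sqrt t}\alpha\phi\big\rangle\,d\vartheta .$$
The region away from $\vartheta=0$ contributes an exponentially small amount, by (3.6) and upper semicontinuity of the spectral radius. Near zero, rescale $\vartheta$ by $\sqrt t$ and use (3.5) with dominated convergence. The limit is
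$$\frac{\langle\alpha,\rho\rangle^2}{\sigma\sqrt{2\pi}}\;e^{-\langle e,\Gamma e\rangle/2}\int f .$$
Apply this to $f(z)e^{isz}$, with $f>0$ fixed and $s\in\mathbb R$, and use Lévy's continuity theorem. The law of $(Z,\xi_{N'})$ under $\sqrt t\,\alpha(X_0)\alpha(X_t)\mathbf P$ then converges vaguely to
$$\frac{\langle\alpha,\rho\rangle^2}{\sigma\sqrt{2\pi}}\;dz\otimes\operatorname{Law}(\mathcal Y_1,\dots,\mathcal Y_{N'}).$$

*Step 2: removing the cutoffs.* We claim that the law of $(Z,\xi_N,R_N)$ under $\sqrt t\,w\,\Theta(\mu)\mathbf P$ converges vaguely to
$$\frac{\Theta(\rho)\|\phi\|_1^2}{\sigma\sqrt{2\pi}}\;dz\otimes\operatorname{Law}(\mathcal Y_1,\dots,\mathcal Y_N,R_\infty).\tag{6.3}$$
Test against a continuous function of compact support, and make three replacements.

First replace $w$ by $\alpha(X_0)\alpha(X_t)$. The error is $O(\Lambda^{-1/26})$ by Lemma 6, since $\mathbf P(\phi(X_0)<1/\Lambda)\le\|\phi\|_1/\Lambda$. Next replace $\Theta(\mu)$ by $\Theta(\rho)$, using Lemma 7(d). Finally, in the identity
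$$R_N=|\xi_{N'}|^2-|\xi_N|^2+R_{N'},$$
replace $R_{N'}$ by $b_{N'}$, using Lemma 7(c) and uniform continuity.

Step 1 now applies. Let $t\to\infty$, then $N'\to\infty$ using (4.1), and then $\Lambda\to\infty$. This proves (6.3).

*Step 3: uniform integrability.* Consider the cell where $\Delta$, $|\xi_N|^2$ and $R_N$ have integer parts $l\ge0$, $i\ge0$ and $j\in\mathbb Z$. On it, $Z$ lies in an interval of length $2$. Only $|R_N|\le\delta_Nt$ contributes. By Lemma 7(a,b), the cell contributes at most
$$Ce^{-ml/2}e^{m|j|}\min\big(e^{-c\sqrt i},e^{-3m|j|}\big)\le Ce^{-ml/2-c\sqrt i/2-m|j|/2}.$$
This is summable, uniformly in $t$. The set $\{\Delta=0\}$ is null for (6.3). We may therefore integrate $e^{-M\Delta+MR_N/2}1_{\{\Delta\ge0\}}$ against the limit, and the result is finite. The $z$-integral gives the factor $1/M$. ∎

**Lemma 9.** Let $n_Q=\dim\ker(H+1-3Q^2)$. On a small closed ball $\mathcal O$ about $u_0$ we have $\Phi\ge I=\Phi(u_0)$, and for large $t$
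$$c\,t^{-(N-d)/2}\le\int_{\mathcal O}e^{-t(\Phi-I)}du\le C\,t^{-(N-n_Q)/2}.$$

*Proof.* Let $\mathcal J(f)=\mathcal E(f)+\|f\|_2^2-\sqrt v\|f\|_4^2$, which is nonnegative by (1.2). Using $\lambda(W)=\langle W,\rho_W\rangle-\mathcal E(\phi_W)$ and $\|\rho_W\|_2=r$, we find
$$\Phi(u)-I=\frac M2|u-\Pi\rho_W|^2+\mathcal J(\phi_W).\tag{6.4}$$
For small $z$ and $u=\Pi\rho_V(\cdot-z)$, the solution of (6.1) is $(V(\cdot-z),m)$. So (6.4) vanishes on a smooth $d$-dimensional manifold through $u_0$. It is at most a constant times the squared distance to that manifold, which gives the lower bound.

Now let $\dot u$ be a null vector of the Hessian of $\Phi$ at $u_0$, and let dots denote derivatives in this direction. Both terms of (6.4) are nonnegative. Hence $\dot u=\Pi(2\phi\dot\phi)$, and $\dot\phi$ is a null vector of the nonnegative form
$$\tfrac12\mathcal J''(\phi_V)[g,g]=\langle g,(H+1-3Q^2)g\rangle+2mr^{-2}\langle\phi^3,g\rangle^2 .$$
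The constraint in (6.1) gives $\langle\phi^3,\dot\phi\rangle=0$. Therefore $(H+1-3Q^2)\dot\phi=0$, and the Hessian of $\Phi$ has rank at least $N-n_Q$.

For small $\mathcal O$, the function $\Phi$ is thus uniformly convex on all slices parallel to some subspace of dimension $N-n_Q$. Integrating over these slices gives the upper bound. ∎

## 7. Proofs of the results

### The form of the asymptotics

We use a consequence of resolution of singularities [9, Theorem 2.10]. Let $F\ge0$ be real analytic near a closed ball $\mathcal O$, vanish at its centre, and not vanish identically. For every positive smooth $g$,
$$\int_{\mathcal O}g\,e^{-tF}\sim c\,t^{-s}(\log t)^j$$
with $c>0$, $s$ rational and $j\ge0$ an integer. By comparison, $s$ and $j$ do not depend on $g$. By linearity and uniform approximation, $\int_{\mathcal O}ge^{-tF}\big/\int_{\mathcal O}e^{-tF}$ therefore converges for every continuous $g$.

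Set $\mathsf g_Q(t)=t^{(N-1)/2}\int_{\mathcal O}e^{-t\Phi}du$. Then $\mathsf g_Q$ has asymptotics of the form (2.1). By Lemma 9,
$$c\,t^{(d-1)/2}\le e^{It}\mathsf g_Q(t)\le C\,t^{(n_Q-1)/2}.\tag{7.1}$$

Let $\tau_x$ denote translation. For $\Theta$ as in Proposition 8 define
$$\mathcal I_t(\Theta)=\int E_x[\Theta(\mu);\Omega_t]\,dx=E\Big[\int\Theta(\tau_x\mu)\,dx;\ \Omega_t\Big].$$
The inner integral is at most $\frac43|B|\|\Theta\|_\infty$, since $\Theta(\tau_x\mu)\ne0$ forces $\tau_x\mu(B)\ge3/4$. So $\mathcal I_t(\Theta)\le CP(\Omega_t)$. By Lemma 2, imposing $\Delta\le\delta t$ changes $\mathcal I_t(\Theta)$ by $o(\mathsf g_Q(t))$.

The function
$$\mathsf G_t(y)=\int_{\mathcal O}\Big(\frac{tM(u)}{2\pi}\Big)^{N/2}e^{-tM(u)|y-u|^2/2}du$$
is uniformly bounded. It tends to $1$ uniformly on the ball $\mathcal O'$ concentric with $\mathcal O$ and of half its radius. By (6.2) and Proposition 8,
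$$\int E_x[\Theta(\mu)\mathsf G_t(\Pi\mu);\Omega_t]\,dx=t^{\frac{N-1}2}\int_{\mathcal O}\Big(\frac M{2\pi}\Big)^{N/2}A\,\Theta(\rho_W)\,e^{-t\Phi}du+o(\mathsf g_Q(t)).\tag{7.2}$$

This has two consequences. First, taking $\Theta=1$ on the compact set $\{\rho_{W(u)}:u\in\mathcal O\}$ gives
$$P(\Omega_t)\ge c\,\mathsf g_Q(t).\tag{7.3}$$
Second, let $\mathcal N_Q\subset\mathcal N$ be a ball about $\rho_V$ with $\Pi\mathcal N_Q\subset\mathcal O'$. If $\Theta$ vanishes outside $\mathcal N_Q$, then $\mathcal I_t(\Theta)/\mathsf g_Q(t)$ has a finite limit.

We now let $Q$ vary. Choose continuous functions $0\le\Xi_Q\le1$ that vanish outside $\mathcal N_Q$ and equal $1$ near its centre. By compactness of $\mathcal M$ modulo translations, there are finitely many $Q_i$ such that
$$\Upsilon(\mu)=\sum_i\int\Xi_{Q_i}(\tau_x\mu)\,dx$$
is at least some $c_0>0$ on a uniform $\mathsf d$-neighbourhood of $\mathcal M$. The function $\Upsilon$ is translation invariant. It is continuous because, locally in $\mu$, only a bounded set of $x$ contributes.

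Put $\Theta_i=\Xi_{Q_i}/\max(\Upsilon,c_0)$. Then $\sum_i\int\Theta_i(\tau_x\mu)dx\le1$, with equality on that neighbourhood. Lemma 2 gives
$$P(\Omega_t)=\sum_i\mathcal I_t(\Theta_i)+O(e^{-(I+c)t}).$$
Let $\mathsf g$ be one of the $\mathsf g_{Q_i}$ of largest order. Then $P(\Omega_t)/\mathsf g(t)$ has a finite limit, and this limit is positive by (7.3). This proves (2.1). The assertions about $\theta$ and $\kappa$ follow from (7.1).

### The constant for isotropic processes

Evaluate $\phi,\rho,\sigma,\Gamma,b'$ at $W=V$. We show that
$$C_0=\frac{\|\phi\|_1^2\;e^{mb'/2}}{m\sigma\sqrt{2\pi}}\Big(\frac m{2\pi e}\Big)^{d/2}\left(\frac{\det\big(\langle\partial_i\rho,\partial_j\rho\rangle\big)_{i,j\le d}}{\det_2'(1-m\Gamma)}\right)^{1/2}.\tag{7.4}$$
Here $\det_2$ is the Carleman–Fredholm determinant. A prime on a determinant means restriction to the orthogonal complement of the $\partial_i\rho$.

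Differentiating the definition of $\Phi$ gives
$$d\Phi=\tfrac12|u-\Pi\rho_W|^2\,dM+M\langle u-\Pi\rho_W,du\rangle .$$
So the Hessian at $u_0$ is $mD$, where $D\dot u=\dot u-\Pi\dot\rho$. Differentiating (6.1) gives $\dot\rho=m\Gamma\dot\zeta$. Hence $(1-m\Gamma)\dot\zeta=D\dot u$ and $\Pi\dot\zeta=\dot u$.

Thus $D$ is the Schur complement in $1-m\Gamma$ of the block $1-m\Pi^\perp\Gamma\Pi^\perp$. This block is positive and invertible because $0\le\Gamma\le\Sigma$ and $2m\eta_N(V)<1$. By the proof of Lemma 9, the kernels of $D$ and of $1-m\Gamma$ are both spanned by the $\partial_i\rho$. The Schur determinant formula and Gaussian integration give
$${\det}_2'(1-m\Gamma)={\det}'D\cdot{\det}_2(1-m\Pi^\perp\Gamma\Pi^\perp)\,e^{m\operatorname{tr}(\Pi\Gamma)-d},$$
$$Ee^{mR_\infty/2}={\det}_2(1-m\Pi^\perp\Gamma\Pi^\perp)^{-1/2}\,e^{m(b'-\operatorname{tr}(\Pi\Gamma))/2}.$$

Since $Q$ is unique up to translation, a single function $\Theta$ suffices in the partition above. Its support can be arbitrarily small, and $\int\Theta(\rho(\cdot-z))dz=1$. By (6.4), the minimum set of $\Phi$ consists exactly of the points $\Pi\rho(\cdot-z)$ with $z$ small. The Hessian is nondegenerate in the normal directions.

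Apply the classical Laplace method to (7.2) in those directions, and then shrink the support of $\Theta$. This gives
$$C_0=A(u_0)\Big(\frac m{2\pi}\Big)^{d/2}({\det}'D)^{-1/2}\det\big(\langle\partial_i\rho,\partial_j\rho\rangle\big)^{1/2}.$$
Substituting the two determinant identities yields (7.4). The theorem is proved. ∎

### Proof of the corollary

Both assertions follow by integrating (1.3), provided that $1+\theta-\iota>0$. For $\beta<d$ this is clear, since $\iota=0$ and $\theta\ge0$.

For $\beta=d$, the number $\iota$ is invariant under linear changes of variables. Optimizing (1.2) over dilations gives
$$a=m=\inf_f\frac{2\,\mathcal E(f)\|f\|_2^2}{\|f\|_4^4}.$$
For planar Brownian motion, $p_1(0)=1/(2\pi)$, and $f=e^{-|x|^2/2}$ gives $a\le2\pi$. Thus $\iota\le1<3/2=1+\theta$.

For the Cauchy process, $p_1(0)=1/\pi$, and $f=(1+x^2)^{-1}$ gives $a\le4\pi/5$. Thus $\iota\le4/5<1=1+\theta$. ∎

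## References

1. R. F. Bass and X. Chen, Self-intersection local time: critical exponent, large deviations, and laws of the iterated logarithm, *Ann. Probab.* 32 (2004), 3221–3247.
2. R. F. Bass, X. Chen and J. Rosen, Large deviations for renormalized self-intersection local times of stable processes, *Ann. Probab.* 33 (2005), 984–1013.
3. E. Brézin and G. Parisi, Exponential tail of the electronic density of levels in a random potential, *J. Phys. C* 13 (1980), L307.
4. X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, Amer. Math. Soc., 2010.
5. R. L. Frank and E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$, *Acta Math.* 210 (2013), 261–318.
6. R. L. Frank, E. Lenzmann and L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, *Comm. Pure Appl. Math.* 69 (2016), 1671–1726.
7. S. Kusuoka and S. Liang, Laplace approximations for diffusion processes on torus: nondegenerate case, *J. Math. Sci. Univ. Tokyo* 8 (2001), 43–70.
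8. M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989), 243–266.
9. S. Lin, Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals, *J. Algebr. Stat.* 8 (2017); numbering as in arXiv:1003.5338.
10. T. Matsuda, Integrated density of states of the Anderson Hamiltonian with two-dimensional white noise, arXiv:2011.09180.
11. C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, *J. London Math. Soc.* 39 (1964), 12.
12. J. Park, Asymptotics of Brownian occupation measures with unusually large intersections, arXiv:2604.08127.
13. M. I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.* 16 (1985), 472–491.
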